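\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\title{A First-Order Proof of Mode Stability\\for Gravitational Instantons of Type D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}\noindent
Nilsson proved that the Weyl scalars of extreme spin weight vanish for decaying Ricci-flat perturbations of the Riemannian Kerr and Taub-bolt instantons. We give a short proof by exterior calculus. Cartan's structure equations yield a three-form whose differential is a sum of two squares, one of which controls the perturbed Weyl scalar, and the result follows from Stokes' theorem. The argument uses no Teukolsky equation, separation of variables, Weitzenb\"ock formula or conformal rescaling.
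\end{abstract}

\section{Introduction}
Complete Ricci-flat four-manifolds whose curvature decays at infinity are known as gravitational instantons. Two of the oldest examples are the Riemannian Kerr family and the Taub-bolt metric \cite{GH,Page}. Both are of type D, meaning that each half $W^\pm$ of the Weyl tensor has exactly two distinct eigenvalues. Biquard, Gauduchon and LeBrun \cite{BGL} showed that they are \emph{rigid}: every sufficiently close Ricci-flat metric lies in the same family.

In the linearized problem, one first asks whether a Ricci-flat perturbation $\dot g$ preserves type D to first order, that is, whether the perturbed Weyl scalars $\dot\Psi_0,\dot{\tilde\Psi}_0$ vanish. On the Lorentzian Kerr spacetime, the corresponding scalars obey Teukolsky's equation \cite{Teukolsky}, and the absence of growing modes is Whiting's \emph{mode stability} theorem \cite{Whiting}. Its Riemannian counterpart consists of the two theorems below, due to Nilsson \cite{Nilsson}. In them, a smooth perturbation is called \emph{asymptotically flat} (AF) for Kerr, and \emph{asymptotically locally flat} (ALF) for Taub-bolt, if $|\nabla^k\dot g|=O(r^{-1-k})$ for all $k\geq0$, where $r$ is the radial coordinate of Section~\ref{sec:kerr} or~\ref{sec:bolt}.

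\begin{thm}\label{thm:kerr}
Every Ricci-flat AF perturbation of a Riemannian Kerr metric has $\dot\Psi_0=\dot{\tilde\Psi}_0=0$.
\end{thm}
\begin{thm}\label{thm:bolt}
Every Ricci-flat ALF perturbation of the Taub-bolt metric has $\dot\Psi_0=\dot{\tilde\Psi}_0=0$.
\end{thm}

The earlier proofs known to us all pass through a second-order equation for the curvature. Nilsson derives the Teukolsky equation, separates variables and analyzes the radial equations. The simplest earlier proof, and the closest to ours, is that of Andersson, Araneda and Dahl \cite{AAD}, which covers all Hermitian non-K\"ahler ALF instantons. They express the Teukolsky operator through a conformally covariant connection on weighted spinors, using a second-order spinor identity from earlier work, and integrate by parts with the help of Derdzi\'nski's theorem \cite{Derdzinski} that the background is conformally K\"ahler. The result also follows from the divergence identity with which Andersson and Araneda \cite{AA} prove infinitesimal rigidity. That identity builds on \cite{Wu,LeBrun,BGL}: it comes from two Weitzenb\"ock formulas for a rescaled metric, and is expanded to second order in the perturbation.

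Here the second-order equation is never formed. Two first-order equations can be read off from Cartan's structure equations, and one application of the Leibniz rule turns them into
\[
d\bigl(i\Psi_2^{-1/3}\,\overline{\dot\Psi_0}\;\dot\xi\wedge\Omega\bigr)
=\bigl(3\Psi_2^{2/3}|\dot\xi|^2+4\Psi_2^{-1/3}|\dot\Psi_0|^2\bigr)\vol,
\]
where $\Omega$ is a null self-dual two-form and $\xi$ is a component of the connection. Both theorems follow by integration. Beyond basic Riemannian geometry, the only input is the classical description of the two metrics and their curvature.

The ingredients have their own history. The formalism of self-dual two-forms is that of Pleba\'nski \cite{Plebanski}. The first-order equations are an invariant form of those from which Teukolsky starts, taken in the familiar gauge $\dot\Psi_1=0$ (see \cite{Chandrasekhar}). That the sign $\Psi_2>0$ is responsible for mode stability, with a power of $\Psi_2$ as the weight, was found in \cite{AAD}, and our identity is a first-order counterpart of \cite[Lemma~2.6]{AAD}. Applying Stokes' theorem to a three-form built from the top eigenform of $W^+$ is the strategy of \cite{BGL}. Our contribution is the direct passage from the structure equations to the sum of squares.

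\section{Self-Dual Two-Forms in Riemannian Signature}\label{sec:forms}
Let $(X,g)$ be an oriented Riemannian four-manifold with volume form $\vol$. We identify vectors with one-forms, extend the inner product complex bilinearly, and write $|\alpha|^2=\langle\alpha,\overline\alpha\rangle$. A local oriented orthonormal coframe $e^1,\dots,e^4$ determines a \emph{tetrad} $(l,\overline l,m,\overline m)$ and two self-dual forms:
\[
l=\frac{e^1+ie^2}{\sqrt2},\qquad m=\frac{e^3+ie^4}{\sqrt2},\qquad
\omega=e^1\wedge e^2+e^3\wedge e^4,\qquad\Omega=2\,l\wedge m.
\]
The forms $\omega,\Omega,\overline\Omega$ are a basis of $\Lambda^+\otimes\mathbb C$, with $|\omega|^2=2$ and $|\Omega|^2=4$. A form has \emph{type} $(p,q)$ if each of its terms has $p$ factors among $l,m$ and $q$ factors among $\overline l,\overline m$. Types depend only on $g$ and $\omega$, and $\omega$ has type $(1,1)$. For every one-form $\zeta$ of type $(0,1)$,
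\begin{equation}\label{eq:norm}
i\,\overline\zeta\wedge\zeta\wedge\omega=|\zeta|^2\vol.
\end{equation}

The Levi-Civita connection on $\Lambda^+$ is described by a real one-form $A$ and a complex one-form $b$, defined by
\[
\nabla\Omega=iA\otimes\Omega+b\otimes\omega.
\]
We denote the $(0,1)$-part of $b$ by $\xi$. Once $\omega$ is fixed, $\Omega$ is unique up to a change of phase $\Omega\mapsto e^{i\vartheta}\Omega$. A form $\alpha$ has \emph{spin weight} $k$ if this change multiplies it by $e^{ik\vartheta}$, and we then put $\cD\alpha=d\alpha-ikA\wedge\alpha$. Thus $\Omega$, $b$ and $\xi$ have weight $1$. The operator $\cD$ obeys the Leibniz rule, commutes with complex conjugation, and equals $d$ in weight $0$.

Let $\cR$ be the curvature operator on two-forms, normalized to be the identity on the unit sphere. Cartan's two structure equations and the Bianchi identity give, for any metric,
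\begin{equation}\label{eq:structure}
\cD\Omega=b\wedge\omega,\qquad i\,\cD b=\cR\Omega,\qquad\cD(\cR\Omega)=b\wedge\cR\omega;
\end{equation}
see Appendix~\ref{sec:structure}. The restriction of $\cR$ to $\Lambda^+$ is the sum of the symmetric trace-free endomorphism $W^+$ and terms linear in the Ricci tensor. We need two of the Weyl scalars,\footnote{These are the Newman--Penrose scalars of \cite{Nilsson} up to sign conventions. The sign of $\Psi_0$ has no bearing on the theorems. The sign of $\Psi_2$ is checked for each instanton below.}
\[
\Psi_0=\tfrac14\langle W^+\Omega,\Omega\rangle=W(l,m,l,m),\qquad
\Psi_2=\tfrac14\langle W^+\omega,\omega\rangle,
\]
which have weights $2$ and $0$. Exchanging $m$ and $\overline m$ gives $\tilde\Psi_0$ and $\tilde\Psi_2$. These are the same scalars for the opposite orientation, so they need no separate treatment.

\begin{lem}\label{lem:exact}
If $g$ is Ricci-flat and $\omega$ is an eigenform of $W^+$, then
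\begin{align}
\cD(\Psi_0\overline\Omega)&=d\Psi_2\wedge\Omega+3\Psi_2\,b\wedge\omega,\label{eq:bianchi}\\
i\,\cD(\xi\wedge\Omega)&=4\Psi_0\vol.\label{eq:ricci}
\end{align}
\end{lem}
\begin{proof}
On $\Lambda^+$ we have $\cR=W^+$, which is symmetric and trace-free. Hence
\begin{equation}\label{eq:curvature}
\cR\omega=2\Psi_2\,\omega,\qquad\cR\Omega=-\Psi_2\,\Omega+\Psi_0\overline\Omega.
\end{equation}
Inserting this in the third equation of \eqref{eq:structure} and using the first gives \eqref{eq:bianchi}. Since $\xi\wedge\Omega=b\wedge\Omega$, the first two equations of \eqref{eq:structure} give
\[
i\,\cD(\xi\wedge\Omega)=\cR\Omega\wedge\Omega-i\,b\wedge b\wedge\omega=\Psi_0\,\overline\Omega\wedge\Omega=4\Psi_0\vol.\qedhere
\]
\end{proof}

Because $d\Psi_2\wedge\Omega$ has type $(2,1)$, the $(1,2)$-part of \eqref{eq:bianchi} reads
\begin{equation}\label{eq:bianchi12}
\bigl[\cD(\Psi_0\overline\Omega)\bigr]^{1,2}=3\Psi_2\,\xi\wedge\omega.
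\end{equation}

Where the largest eigenvalue of $W^+$ is simple, we call a tetrad \emph{adapted} if $\omega$ is an eigenform for that eigenvalue. We say that a Ricci-flat metric has \emph{positive type} $\mathrm D^+$ if, at every point, $W^+$ has a simple positive eigenvalue and a double eigenvalue. In an adapted tetrad this means $\Psi_2>0$ and $\Psi_0=0$. For such a metric,
\begin{equation}\label{eq:background}
\xi=0,\qquad\cD(\Psi_2^{1/3}\Omega)=0.
\end{equation}
Indeed, \eqref{eq:bianchi12} gives $\xi\wedge\omega=0$, so $\xi=0$ by \eqref{eq:norm}, and the right-hand side of \eqref{eq:bianchi} equals $3\Psi_2^{2/3}\cD(\Psi_2^{1/3}\Omega)$.

\subsection{The Perturbation Equations}
Let $g$ have positive type $\mathrm D^+$, and let $\dot g$ be a \emph{Ricci-flat perturbation}: a smooth symmetric two-tensor such that $g_s=g+s\dot g$ has $\operatorname{Ric}(g_s)=O(s^2)$. We use $g_s$ only near a given point and for small $s$. A dot denotes the $s$-derivative at $s=0$.

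A simple eigenvalue stays simple for small $s$, and its eigenform varies smoothly with $s$ and the point. Since $\mathit{SO}(4)$ acts transitively on the sphere in $\Lambda^+$, every adapted tetrad for $g$ extends locally to a smooth family of adapted tetrads for $g_s$. We compute $\dot\Psi_0$ and $\dot\xi$ in such a family. Two families with the same $\omega$ at $s=0$ have the same $\omega$ for small $s$, so their forms $\Omega$ differ by a phase. As $\Psi_0$ and $\xi$ vanish at $s=0$, only the phase at $s=0$ affects $\dot\Psi_0$ and $\dot\xi$. These are therefore well defined, with weights $2$ and $1$. Differentiating $\xi\wedge\overline\Omega=0$ shows that $\dot\xi$ has type $(0,1)$.

The value of $\dot\Psi_0$ would be the same for a family that is not adapted when $s\neq0$. For at $s=0$, the two-form $W(l,m,\cdot,\cdot)$ is a multiple of $l\wedge m$ by \eqref{eq:curvature}, so its contractions with $l$ and $m$ vanish. The variation of the tetrad thus drops out, and
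\begin{equation}\label{eq:size}
\dot\Psi_0=\dot W(l,m,l,m),\qquad|\dot\Psi_0|\leq C\bigl(|\nabla^2\dot g|+|W|\,|\dot g|\bigr).
\end{equation}
The bound, with a universal constant $C$, comes from the first variation of the curvature tensor \cite[Theorem~1.174]{Besse}. Since $l\wedge m$ is determined up to phase and conjugation, $|\dot\Psi_0|$ is a globally defined function.

\begin{thm}\label{thm:system}
For a Ricci-flat perturbation of a metric of positive type $\mathrm D^+$, the quantities $u=\Psi_2^{-1/3}\dot\Psi_0$ and $\dot\xi$ satisfy
\begin{equation}\label{eq:system}
\cD u\wedge\overline\Omega=3\Psi_2^{2/3}\,\dot\xi\wedge\omega,\qquad
i\,\cD(\dot\xi\wedge\Omega)=4\Psi_2^{1/3}u\,\vol.
\end{equation}
\end{thm}
\begin{proof}
For $g_s$, the equations \eqref{eq:curvature} hold up to $s^2$ times smooth forms, and hence so do \eqref{eq:ricci} and \eqref{eq:bianchi12}. The latter two are linear and homogeneous in $(\Psi_0,\xi)$, which vanishes identically at $s=0$. Differentiating them in $s$ therefore just replaces $(\Psi_0,\xi)$ by $(\dot\Psi_0,\dot\xi)$. From \eqref{eq:ricci} we obtain the second equation of \eqref{eq:system}. The first follows from \eqref{eq:bianchi12}, because by \eqref{eq:background},
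\[
\cD(\dot\Psi_0\overline\Omega)=\cD\bigl(u\,\Psi_2^{1/3}\overline\Omega\bigr)=\Psi_2^{1/3}\,\cD u\wedge\overline\Omega,
\]
and this form already has type $(1,2)$.
\end{proof}

\subsection{The Integral Estimate}
\begin{lem}\label{lem:estimate}
Let $(X,g)$ be simply connected and of positive type $\mathrm D^+$, and let $\dot g$ be a Ricci-flat perturbation. Then for every smooth real function $\chi$ of compact support,
\begin{equation}\label{eq:estimate}
2\int_X\chi^2\,\Psi_2^{-1/3}|\dot\Psi_0|^2\,\vol\leq\int_X|d\chi|^2\,\Psi_2^{-4/3}|\dot\Psi_0|^2\,\vol.
\end{equation}
\end{lem}
\begin{proof}
As $X$ is simply connected, the sign of the eigenform $\omega$ can be fixed globally. The three-form
\[
\eta=i\,\overline u\,\dot\xi\wedge\Omega
\]
has weight $-2+1+1=0$, so it is defined and smooth on all of $X$. By the Leibniz rule, \eqref{eq:system} and \eqref{eq:norm},
\begin{align*}
d\eta&=i\,(\cD\overline u\wedge\Omega)\wedge\dot\xi+\overline u\;i\,\cD(\dot\xi\wedge\Omega)\\
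&=3\Psi_2^{2/3}\;i\,\overline{\dot\xi}\wedge\dot\xi\wedge\omega+4\Psi_2^{1/3}|u|^2\vol
=\bigl(3\Psi_2^{2/3}|\dot\xi|^2+4\Psi_2^{1/3}|u|^2\bigr)\vol.
\end{align*}
Stokes' theorem gives $\int_X\chi^2d\eta=-\int_X2\chi\,d\chi\wedge\eta$, and since $|\Omega|=2$,
\[
|2\chi\,d\chi\wedge\eta|\leq4|\chi|\,|d\chi|\,|u|\,|\dot\xi|
\leq2\Psi_2^{2/3}\chi^2|\dot\xi|^2+2\Psi_2^{-2/3}|d\chi|^2|u|^2.
\]
The first term on the right is absorbed by the first term of $\chi^2d\eta$. What remains implies \eqref{eq:estimate}.
\end{proof}

Although we shall not use it, we note the link with the Newman--Penrose formalism. In terms of spin coefficients, $\xi=2i(\kappa\overline l+\sigma\overline m)$. The first equation of \eqref{eq:system} can be solved for $\dot\xi$ given any $u$, and substituting the result in the second produces the Teukolsky equation. The proof of Lemma~\ref{lem:estimate} uses only \eqref{eq:system}, so it applies to every globally smooth solution of that equation, whether or not it comes from a metric perturbation.

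\section{The Riemannian Kerr Instanton}\label{sec:kerr}
For $M>0$ and $a\in\mathbb R$, put $\Delta=r^2-2Mr-a^2$, $\Sigma=r^2-a^2\cos^2\theta$ and $r_+=M+\sqrt{M^2+a^2}$. The Kerr instanton is the smooth Ricci-flat metric on $X=\mathbb R^2\times S^2$ which, on the dense set $r>r_+$, $0<\theta<\pi$, takes the form
\[
g=\frac\Sigma\Delta\,dr^2+\Sigma\,d\theta^2+\frac\Delta\Sigma(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}\Sigma\bigl((r^2-a^2)\,d\phi+a\,dt\bigr)^2.
\]
Here $(t,\phi)$ is taken modulo the lattice generated by $(0,2\pi)$ and $2\pi(M^2+a^2)^{-1/2}(2Mr_+,-a)$. The sets $\{r\leq R\}$ are compact. Since $|dr|^2=\Delta/\Sigma$ and the volume density is $\Sigma\sin\theta$,
\begin{equation}\label{eq:growth}
|dr|\leq1,\qquad\operatorname{Vol}\{r\leq R\}=O(R^3).
\end{equation}

The curvature of this metric is classical, and is recorded in \cite[Section~3.1]{Nilsson}. The eigenvalues of $W^+$ are $2\Psi_2,-\Psi_2,-\Psi_2$ and those of $W^-$ are $2\tilde\Psi_2,-\tilde\Psi_2,-\tilde\Psi_2$, where\footnote{To confirm the overall sign, note that in our conventions $\Psi_2+\tilde\Psi_2$ is the sectional curvature of the planes $e^1\wedge e^2$ and $e^3\wedge e^4$. For $a=0$, the totally geodesic $(t,r)$-surfaces have curvature $-\frac12(\Delta/\Sigma)''=2M/r^3$, as required.}
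\begin{equation}\label{eq:kerrweyl}
\Psi_2=\frac M{(r-a\cos\theta)^3},\qquad\tilde\Psi_2=\frac M{(r+a\cos\theta)^3}.
\end{equation}
By continuity, these are the eigenvalues on all of $X$, including the axis and the set $r=r_+$. Since $r\geq r_+>|a|$, the metric has positive type $\mathrm D^+$ for both orientations.

\subsection{Mode Stability}
\begin{proof}[Proof of Theorem~\ref{thm:kerr}]
By \eqref{eq:kerrweyl}, we have $\Psi_2^{-4/3}=O(r^4)$ and $|W|=O(r^{-3})$. The AF condition and \eqref{eq:size} then give $|\dot\Psi_0|=O(r^{-3})$. Fix a smooth function $f$ with $f=1$ on $(-\infty,1]$ and $f=0$ on $[2,\infty)$, and apply Lemma~\ref{lem:estimate} with $\chi=f(r/R)$ for large $R$. The form $d\chi$ is supported in $\{R\leq r\leq2R\}$, and \eqref{eq:growth} yields
\[
\int_{\{r\leq R\}}\Psi_2^{-1/3}|\dot\Psi_0|^2\,\vol=O\bigl(R^{-2}\cdot R^4\cdot R^{-6}\cdot R^3\bigr)=O(R^{-1}).
\]
Letting $R\to\infty$ shows that $\dot\Psi_0=0$. Reversing the orientation gives $\dot{\tilde\Psi}_0=0$.
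\end{proof}

\section{The Taub-Bolt Instanton}\label{sec:bolt}
For $N>0$, now put $\Delta=(r-2N)(r-N/2)$ and $\Sigma=r^2-N^2$. The Taub-bolt instanton \cite{Page} is the smooth Ricci-flat metric on the simply connected manifold $X=\mathbb CP^2\setminus\{\mathrm{point}\}$ which, on the dense set $r>2N$, $0<\theta<\pi$, takes the form
\[
g=\frac\Sigma\Delta\,dr^2+4N^2\frac\Delta\Sigma(dt+\cos\theta\,d\phi)^2+\Sigma\,(d\theta^2+\sin^2\theta\,d\phi^2).
\]
Here $(t,\phi)$ is taken modulo the lattice generated by $(4\pi,0)$ and $(2\pi,2\pi)$. Again the sets $\{r\leq R\}$ are compact and $|dr|^2=\Delta/\Sigma$. The volume density is $2N\Sigma\sin\theta$, so \eqref{eq:growth} holds. The eigenvalues of $W^\pm$ have the same form as for Kerr, with\footnote{See \cite[Section~4.1]{Nilsson}. The sign is confirmed as before: the sum of the two expressions is $-\frac12(\Delta/\Sigma)''$.}
\begin{equation}\label{eq:boltweyl}
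\Psi_2=\frac N{4(r-N)^3},\qquad\tilde\Psi_2=\frac{9N}{4(r+N)^3}.
\end{equation}
Since $r\geq2N$, this metric also has positive type $\mathrm D^+$ for both orientations.

\subsection{Mode Stability}
\begin{proof}[Proof of Theorem~\ref{thm:bolt}]
For either orientation, \eqref{eq:boltweyl}, \eqref{eq:size} and the ALF condition give $\Psi_2^{-4/3}=O(r^4)$ and $|\dot\Psi_0|=O(r^{-3})$. With $\chi=f(r/R)$ as above, the right-hand side of \eqref{eq:estimate} is $O(R^{-1})$ by \eqref{eq:growth}. Letting $R\to\infty$ gives $\dot\Psi_0=\dot{\tilde\Psi}_0=0$.
\end{proof}

Neither proof uses any symmetry of the metric. The same argument applies to every simply connected instanton of positive type $\mathrm D^+$ that satisfies \eqref{eq:growth} and $\Psi_2^{-1}=O(r^3)$, and the only decay it requires of the perturbation is $|\dot\Psi_0|=o(r^{-5/2})$.

\appendix
\section{Structure Equations}\label{sec:structure}
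We derive \eqref{eq:structure} in order to fix the signs. Write $\nabla e^p=-\sum_q\Gamma_{pq}\otimes e^q$ with $\Gamma_{pq}=-\Gamma_{qp}$, and abbreviate $e^{pq}=e^p\wedge e^q$. Cartan's second structure equation is $\cR e^{pq}=d\Gamma_{pq}+\sum_n\Gamma_{pn}\wedge\Gamma_{nq}$. Set
\begin{align*}
\omega_1&=e^{12}+e^{34},&\omega_2&=e^{13}+e^{42},&\omega_3&=e^{14}+e^{23},\\
A_1&=\Gamma_{12}+\Gamma_{34},&A_2&=\Gamma_{13}+\Gamma_{42},&A_3&=\Gamma_{14}+\Gamma_{23}.
\end{align*}
Substitution gives
\[
\nabla\omega_1=A_2\otimes\omega_3-A_3\otimes\omega_2,\qquad\cR\omega_1=dA_1-A_2\wedge A_3.
\]
Antisymmetrizing the first equation and applying $d$ to the second, we find
\[
d\omega_1=A_2\wedge\omega_3-A_3\wedge\omega_2,\qquad d(\cR\omega_1)=A_2\wedge\cR\omega_3-A_3\wedge\cR\omega_2.
\]
All four equations remain valid when the subscripts $1,2,3$ are permuted cyclically. Now $\omega=\omega_1$ and $\Omega=\omega_2+i\omega_3$. Adding each equation for $\omega_2$ to $i$ times the corresponding one for $\omega_3$ shows that $A=A_1$ and $ib=A_2+iA_3$, and gives \eqref{eq:structure}.

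\end{document}
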